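\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gt}{g_4^{\mathrm{top}}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\sign}{\operatorname{sign}}

\title{Oscillation of the topological slice genus in twist families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the topological slice genus need not stabilize in a twist family of knots. Every periodic integer function with values at least $2$ is the slice genus function of a family with winding number one, and there is a family with winding number zero in which the slice genus detects whether the number of twists is a power of two.
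\end{abstract}

\maketitle

\section{Introduction}

A knot $K$ and a disjoint unknot $c$ determine a twist family $\{K_n\}_{n\in\Z}$, where $K_n$ is the image of $K$ after $-1/n$ surgery on $c$. The winding number of the family is $\omega=|\operatorname{lk}(K,c)|$. Baker and Motegi \cite{BM} proved that the Seifert genus of $K_n$ is an affine function of $n$ for large $n$. For the smooth slice genus they obtained an estimate rather than a formula: it differs from $n\omega(\omega-1)/2$ by a bounded amount. In particular, when $\omega$ is $0$ or $1$, both the smooth slice genus and the topological slice genus $\gt$ are bounded. This leaves open whether they are eventually constant, as they are for the twist knots by the work of Casson and Gordon \cite{CG}. This paper answers the question in the topological category, for both winding numbers.

\begin{theorem}\label{periodic}
Let $f:\Z\to\{2,3,4,\dots\}$ be any periodic function. There is a twist family with winding number one such that $\gt(K_n)=f(n)$ for every $n\in\Z$.
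\end{theorem}

So the genus can oscillate with any period and any amplitude. One might still hope that it is always eventually periodic, but this fails as well.

\begin{theorem}\label{powers}
There is a twist family with winding number zero such that, for every $n\ge1$,
\[
\gt(K_n)=\begin{cases}1&\text{if $n$ is a power of $2$,}\\ 2&\text{otherwise.}\end{cases}
\]
\end{theorem}

Both theorems come from the number of generators of the Alexander module of $K_n$, which depends arithmetically on $n$. The upper bounds use a criterion of Feller and Lewark \cite{FL}. The lower bounds use satellite operations and $L^2$-signatures to turn generators into genus, a method that goes back to Gilmer \cite{Gi} and was developed by Cha \cite{Ch1} and by Cha, Miller, and Powell \cite{CMP}. That method is normally applied to one knot at a time, with a companion chosen to outweigh the signatures of that knot. Here one companion has to work for infinitely many knots, so we also need signature estimates that are uniform in the number of twists. For earlier results on the effect of twisting on $\gt$, see McCoy \cite{Mc}.

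The upper bounds rely on Freedman's theorem, and we do not settle the corresponding question for the smooth slice genus. It is stated at the end of the paper, after an elementary example of oscillation among sums of two-bridge knots.

\section{Twist families from Hermitian matrices}

Let $\Lambda=\Z[t^{\pm1}]$ and $\Lambda_p=\F_p[t^{\pm1}]$. A bar denotes the involution inverting each variable, and $X^*$ is the conjugate transpose of a matrix $X$. We write $\Al(K)$ for the Alexander module of $K$, and $d_p(K)$ for the minimal number of generators of $\Al(K)\otimes\F_p$ over $\Lambda_p$.

A Hermitian matrix $H$ over $\Lambda$ with $\det H\ne0$ defines the pairing $(x,y)\mapsto x^*H^{-1}y\in\Q(t)/\Lambda$ on $\coker H$. We say that $H$ presents any pairing isometric to this one. The overall sign convention for the Blanchfield pairing will not matter.

\begin{theorem}[Feller and Lewark {\cite[Theorem 1.1]{FL}}]\label{upper}
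If the Blanchfield pairing of $K$ is presented by a Hermitian $2g\times2g$ matrix $H$ such that $H(1)$ has signature zero, then $\gt(K)\le g$.
\end{theorem}

Our families are built by surgery, in the manner of Levine \cite{Le}. Let $Z$ be the exterior of either an unknot $U$ or a Hopf link $U\cup c$. Its fundamental group $\pi$ is free abelian on the meridian $t$ of $U$ and, in the second case, the meridian $s$ of $c$. The universal cover of $Z$ is contractible. A framed link of null-homotopic curves in $Z$, with a chosen lift of each component, therefore has an equivariant linking matrix, which is Hermitian over $\Z[\pi]$.

\begin{lemma}\label{realize}
Let $\gamma\subset Z$ be such a link, with matrix $H$, and let $X$ be a matrix over $\Z[\pi]$ of the same size. Crossing changes among the components of $\gamma$ produce a framed link with matrix
\[
H+(t-1)X+\big((t-1)X\big)^*
\]
which is isotopic to $\gamma$ once $U$ is erased. Crossings between $\gamma_i$ and $\gamma_j$ are changed only if $X_{ij}$ or $X_{ji}$ is nonzero.
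\end{lemma}
\begin{proof}
It suffices to treat the case where the only nonzero entry of $X$ is $X_{ij}=\epsilon g$, with $\epsilon=\pm1$ and $g\in\pi$. Push a finger of $\gamma_i$ through $\gamma_j$, carrying the framing along. Choose the guiding arc and the sign so that this adds $-\epsilon g$ to the $(i,j)$ entry and its conjugate to the $(j,i)$ entry. The move can be undone by a second crossing change, guided by a short arc across the new clasp. Before making the second change, push the middle of that arc once across $U$, so that the change contributes $\epsilon tg$ instead of $\epsilon g$. The two versions of the arc are isotopic once $U$ is erased, and so the two crossing changes then cancel.
\end{proof}

Suppose that $Z$ is the exterior of $U$ and that surgery on $\gamma$ gives $S^3$. Let $R$ be the image of $U$. Then $\Al(R)$ is generated by lifts of the meridians of $\gamma$, and the Blanchfield pairing of $R$ is presented by the equivariant linking matrix. The second statement is \cite[Theorem 2.6]{BF}, applied to the manifold obtained from $S^1\times B^3$ by attaching $2$-handles along $\gamma$.

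\begin{defn}
A \emph{marking} of the twist family given by $R\cup c$ is a link $\eta$ in the complement of $R\cup c$ with the following properties. It is an unlink contained in a ball in $S^3\setminus c$, each of its components has linking number zero with $R$, and lifts of its components generate $\Al(R_n)$ for every $n$.
\end{defn}

\begin{prop}\label{familyone}
Let $A$ be a square matrix over $\Z[t^{\pm1},s^{\pm1}]$ with $A\equiv I \pmod{t-1}$, and put $A_n=A(t,t^n)$. There is a marked twist family $\{R_n\}$ with winding number one such that the Blanchfield pairing of $R_n$ is presented by
\[
\begin{pmatrix}0&A_n\\A_n^*&0\end{pmatrix}.
\]
\end{prop}
\begin{proof}
Let $Z$ be the exterior of a positive Hopf link $U\cup c$. Start with a split union of $0$-framed Hopf links in a ball in $Z$. By Lemma~\ref{realize}, we can change it to a link $\gamma$ with matrix $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$ without changing its isotopy class in $S^3\setminus c$. Surgery on $\gamma$ then gives $S^3$ and leaves $c$ unknotted. Let $R$ be the image of $U$, so that $\operatorname{lk}(R,c)=1$.

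After $-1/n$ surgery on $c$, the knot $U$ is still trivial, and $s=t^n$ in the homology of its exterior. The equivariant linking matrix is computed by counting crossing changes, so in the exterior of $U$ it is obtained by substituting $s=t^n$. Since $R_n$ is the image of $U$ after both surgeries, its pairing is as claimed.

The meridians of $\gamma$ generate every $\Al(R_n)$. They are null-homologous in the exterior of $R\cup c$, because $\gamma$ has a unimodular linking matrix and has linking number zero with $U$ and $c$. In particular they are null-homotopic in the solid torus $S^3\setminus c$, so crossing changes among them turn them into an unlink $\eta$ in a ball in $S^3\setminus c$. These changes preserve their homotopy classes in the exterior of $R\cup c$, and so $\eta$ is a marking.
\end{proof}

For the second family, put $z=(1-t)(1-t^{-1})$ and $a=1+4z$.

\begin{prop}\label{familyzero}
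There is a marked twist family $\{R_n\}$ with winding number zero such that the Blanchfield pairing of $R_n$ is presented by
\[
H_n=\begin{pmatrix}nz&a&0\\a&0&0\\0&0&a\end{pmatrix}.
\]
\end{prop}
\begin{proof}
Let $Z$ be the exterior of $U$. In a ball in $Z$, take the split union of a $0$-framed Hopf link $\gamma_1\cup\gamma_2$, a $1$-framed unknot $\gamma_3$, and a $0$-framed unknot $c$. Use Lemma~\ref{realize} to change the $(\gamma_1,\gamma_2)$ and $(\gamma_3,\gamma_3)$ entries to $a$, and the $(\gamma_1,c)$ entry to $t-1$. The diagonal change is possible because $4z=-4(t-1)-4(t^{-1}-1)$. Surgery on $\gamma_1\cup\gamma_2\cup\gamma_3$ gives $S^3$ and leaves $c$ unknotted, and the image $R$ of $U$ has linking number zero with $c$.

No self-crossing of $c$ was changed, so $c$ still bounds a disc in $Z$. Hence $-1/n$ surgery on $c$ leaves $U$ trivial. In the infinite cyclic cover it is surgery on an unlink, and it adds $n(t-1)(t^{-1}-1)=nz$ to the $(\gamma_1,\gamma_1)$ entry. This gives $H_n$. A marking is obtained as in the previous proof.
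\end{proof}

\section{Preliminaries on $L^2$-signatures}

For a closed oriented $3$-manifold $M$ and a homomorphism $\phi:\pi_1M\to\Gamma$, let $\rho(M,\phi)$ be the Cheeger--Gromov invariant. We extend it additively to disconnected manifolds, and write $M_K$ for the zero surgery on a knot $K$. We use the following facts, for which \cite{CO,Ch2} are general references.

\begin{enumerate}
\item If $M$ bounds a compact oriented topological $4$-manifold $W$ over which $\phi$ extends, then $\rho(M,\phi)=\sign^{(2)}(W,\phi)-\sign(W)$.
\item For each $M$ there is a constant bounding $|\rho(M,\phi)|$ for all $\Gamma$ and $\phi$ \cite{ChG}.
\item If $\phi$ is trivial then $\rho(M,\phi)=0$. Suppose that its image has prime order $p$. Up to signs depending only on orientation conventions,
\[
\rho(M_J,\phi)=\frac1p\sum_{k=1}^{p-1}\sigma_J(e^{2\pi ik/p}),\qquad
\rho(L(n,1),\phi)=\frac1p\sum_{k=1}^{p-1}\Big(\frac{2nk(p-k)}{p^2}-1\Big).
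\]
Here $\sigma_J$ is the Levine--Tristram signature and $n>0$. These follow by averaging \cite[Lemma 3.1]{CG} over the characters of $\Z/p$; see also \cite[Lemma 8.7]{CO}.
\item If $\Gamma$ is an extension of $\Z$ by a finite normal $p$-subgroup and $W$ is a compact manifold with a homomorphism $\pi_1W\to\Gamma$, then $b_2^{(2)}(W;\Gamma)\le\dim H_2(W;\F_p)$. This is \cite[Theorem 3.11]{Ch2}, which applies because $\Gamma$ is amenable and lies in Strebel's class $D(\F_p)$ \cite[Lemma 6.8]{CO}.
\end{enumerate}

All of our comparisons between $3$-manifolds use the same cobordism. Let $V$ and $V'$ be disjoint solid tori in a closed oriented $3$-manifold $M$, which may be disconnected, and let $h:V\to V'$ be an orientation-reversing homeomorphism. Form $M'$ by deleting the interiors of $V$ and $V'$ and gluing the resulting boundary tori by $h$. Attaching $V\times[0,1]$ to $M\times[0,1]$ along $V$ and $V'$ gives a cobordism $W_h$ from $M$ to $M'$. A homomorphism defined on $M$ extends over $W_h$ if it sends the cores of $V$ and $V'$, oriented compatibly with $h$, to conjugate elements.

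\begin{lemma}\label{glue}
For any $\phi:\pi_1W_h\to\Gamma$, we have $|\rho(M',\phi)-\rho(M,\phi)|\le2$.
\end{lemma}
\begin{proof}
Up to homotopy, $W_h$ is obtained from $M$ by attaching one $1$-cell and one $2$-cell. The ordinary and $L^2$ intersection forms both factor through the second homology of $(W_h,M)$, which has dimension at most $1$. So both signatures have absolute value at most $1$, and (1) applies.
\end{proof}

\begin{defn}
A homomorphism $\phi:\pi_1M_K\to B\rtimes\Z$ is \emph{$p$-metabelian} if $B$ is a finite $\Lambda_p$-module on which $1-t$ is invertible, the generator of $\Z$ acts by $t$, and the composite to $\Z$ is the abelianization.
\end{defn}

Every nontrivial element of $B$ has order $p$. Since $1-t$ is invertible, all elements of $B\rtimes\Z$ lying over the generator of $\Z$ are conjugate. The next two lemmas are the uniform estimates mentioned in the introduction.

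\begin{lemma}\label{uniformone}
For a twist family $\{R_n\}$ with winding number one, there is a constant $C$ such that $|\rho(M_{R_n},\phi)|\le C$ for all $n$, all primes $p$, and all $p$-metabelian $\phi$.
\end{lemma}
\begin{proof}
Let $E$ be the exterior of $R\cup c$, oriented so that the linking number is $1$. Let $\mu_c,\lambda_c$ and $\mu_R,\lambda_R$ be the usual meridians and longitudes. In $H_1(E)$ we have $\lambda_c=\mu_R$ and $\lambda_R=\mu_c$. Therefore $M_{R_n}=E\cup V\cup V'$, where $V$ and $V'$ are solid tori with meridians
\[
\mu_c-n\lambda_c\qquad\text{and}\qquad\lambda_R-n\mu_R .
\]

Let $h$ be the homeomorphism between the two components of $\partial E$ with $h(\mu_c)=\lambda_R$ and $h(\lambda_c)=\mu_R$. It reverses orientation. For every $n$ it takes the meridian of $V$ to that of $V'$, so it extends to a homeomorphism $V\to V'$. The cores of $V$ and $V'$ are $\lambda_c$ and $\mu_R$. Both map to the same generator of $\Z$, so their images under $\phi$ are conjugate, and $\phi$ extends over $W_h$.

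The other end of $W_h$ is the closed manifold obtained by gluing $\partial E$ to itself by $h$. This manifold does not depend on $n$, so the result follows from Lemma~\ref{glue} and (2).
\end{proof}

With winding number zero the invariants can grow with $n$, but we only need to control them in one direction.

\begin{lemma}\label{uniformzero}
For a twist family $\{R_n\}$ with winding number zero, there are a constant $C$ and a sign $\epsilon$ such that $\epsilon\rho(M_{R_n},\phi)\ge-C$ whenever $n>0$, $p$ is a prime dividing $n$, and $\phi$ is $p$-metabelian.
\end{lemma}
\begin{proof}
Write $M_{R_n}=E'\cup V_n$, where $E'$ is the exterior of $c$ in $M_{R_0}$ and $V_n$ is a solid torus with meridian $\mu_c-n\lambda_c$. The curve $\lambda_c$ is null-homologous, so $\phi(\lambda_c)\in B$. As $p$ divides $n$, this gives $\phi(\mu_c)=\phi(\lambda_c)^n=1$. Hence the restriction of $\phi$ to $E'$ extends over $V_0$ as well as $V_n$.

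We thus have homomorphisms on $M_{R_0}=E'\cup V_0$ and on $L_n=(-V_0)\cup V_n$ that agree on $V_0$. Deleting the two copies of $V_0$ and gluing recovers $M_{R_n}$ with $\phi$. By Lemma~\ref{glue},
\[
|\rho(M_{R_n},\phi)-\rho(M_{R_0},\phi)-\rho(L_n,\phi)|\le2 .
\]
The manifold $L_n$ is $\pm L(n,1)$, with a sign independent of $n>0$, and the image of its fundamental group has order $1$ or $p$. By (3) there is a sign $\epsilon$, independent of $n$ and $\phi$, with $\epsilon\rho(L_n,\phi)\ge-1$. The term $\rho(M_{R_0},\phi)$ is bounded by (2).
\end{proof}

\section{Infection and the slice genus bound}

The following is a mod $p$ version of the arguments in \cite{Gi,Ch1}.

\begin{prop}\label{smallrho}
Suppose that $K$ bounds a locally flat surface of genus $g$ in $B^4$, and that $d_p(K)>2g$. Then there is a $p$-metabelian $\phi:\pi_1M_K\to B\rtimes\Z$ that induces a nonzero map $\Al(K)\to B$ and satisfies $|\rho(M_K,\phi)|\le4g$.
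\end{prop}
\begin{proof}
Let $X$ be the exterior of the surface $F$, which has a normal bundle by \cite[Section 9.3]{FQ}. Trivialize this bundle so that the pushoff of $F$ induces the zero map to $H_1(X)\cong\Z$. Let $Y$ be a handlebody with boundary $F\cup D^2$, and glue $Y\times S^1$ to $X$ along $F\times S^1$. The result is a $4$-manifold $W$ with boundary $M=M_K$, and $H_1(M)\to H_1(W)$ is an isomorphism. By duality $H_3(W)=0$ and $H_2(W)$ is free. Since $\chi(W)=2g$, it has rank $2g$.

Put $B=H_1(W;\Lambda_p)$. The Wang sequence of the infinite cyclic cover shows that $1-t$ is surjective on $B$. So $B$ is a finitely generated torsion $\Lambda_p$-module, hence finite, and $1-t$ is invertible on it. The same sequence shows that $H_2(W;\Lambda_p)$ has rank at most $\dim H_2(W;\F_p)=2g$.

Let $\phi:\pi_1W\to B\rtimes\Z$ be the quotient by the kernel of the natural map from the commutator subgroup to $B$. By (1) and (4), its restriction to $M$ satisfies
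\[
|\rho(M,\phi)|\le b_2^{(2)}(W;B\rtimes\Z)+b_2(W)\le4g .
\]

It remains to show that $i_*:H_1(M;\Lambda_p)\to B$ is nonzero. Suppose that it vanishes. Then $H_2(W,M;\Lambda_p)\to H_1(M;\Lambda_p)$ is surjective. By duality, so is the restriction map
\[
H^2(W;\Lambda_p)\longrightarrow H^2(M;\Lambda_p).
\]
Since $\Lambda_p$ is a principal ideal domain, there is a natural exact sequence
\[
0\to\operatorname{Ext}^1(H_1(W;\Lambda_p),\Lambda_p)\to H^2(W;\Lambda_p)\to\operatorname{Hom}(H_2(W;\Lambda_p),\Lambda_p)\to0 .
\]
The restriction map kills the left term, because $i_*=0$. So $H^2(M;\Lambda_p)$ is a quotient of a free module of rank at most $2g$. Up to conjugating the action of $t$, this module is $H_1(M;\Lambda_p)=\Al(K)\otimes\F_p$, which contradicts $d_p(K)>2g$.
\end{proof}

Let $\eta=\eta_1\cup\dots\cup\eta_r$ be an unlink in the complement of a knot $R$, with every $\operatorname{lk}(R,\eta_j)=0$. The infection $R(\eta,J)$ is obtained by replacing a neighborhood of each $\eta_j$ with the exterior of a knot $J$. The meridian and longitude of $\eta_j$ are glued to the longitude and meridian of $J$, respectively. Since $R$ has a Seifert surface disjoint from $\eta$, infection preserves the Seifert form. It therefore preserves the Alexander module and the Blanchfield pairing.

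If $\eta$ is a marking of the family given by $R\cup c$, then infection takes place in a ball disjoint from $c$. So the knots $R_n(\eta,J)$ again form a twist family, with the same winding number.

For a sign $\epsilon$, let $J_m^\epsilon$ be the connected sum of $m$ equal trefoils, with the handedness for which $\epsilon\rho(M_{J_m^\epsilon},\phi)\ge0$ in (3). A trefoil has Levine--Tristram signature $\pm2$ at $e^{i\theta}$ for $\pi/3<\theta<5\pi/3$, and $0$ outside the closure of this arc. The arc contains at least half of the $p$th roots of unity. Hence
\begin{equation}\label{trefoils}
\epsilon\rho(M_{J_m^\epsilon},\phi)\ge m\quad\text{whenever the image of $\phi$ has prime order.}
\end{equation}

\begin{prop}\label{lower}
Suppose that lifts of $\eta_1,\dots,\eta_r$ generate $\Al(R)$, and that $\epsilon\rho(M_R,\phi)\ge-C$ for every $p$-metabelian $\phi$. Let $K=R(\eta,J_m^\epsilon)$, where $m>C+2r+4G$. If $\gt(K)\le G$, then $2\gt(K)\ge d_p(R)$.
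\end{prop}
\begin{proof}
Write $J=J_m^\epsilon$ and $g=\gt(K)$. Suppose that $2g<d_p(R)=d_p(K)$, and take $\phi$ as in Proposition~\ref{smallrho}.

The meridian of each copy of $J$ is null-homologous in $M_K$, so the group of that copy maps into the abelian group $B$. In particular $\phi$ kills the longitude of $J$, which is the meridian of $\eta_j$. Thus $\phi$ induces a $p$-metabelian homomorphism $\phi_0$ on $M_R$. It also induces homomorphisms $\phi_1,\dots,\phi_r$ on the copies of $M_J$, where the image of $\phi_j$ is generated by $\phi_0(\eta_j)$. The $\eta_j$ generate the Alexander module, on which $\phi$ is nonzero. So at least one $\phi_j$ has image of order $p$, and each of the others has image of order $1$ or $p$.

The manifold $M_K$ is obtained from $M_R$ and the $r$ copies of $M_J$ by $r$ gluings as in Lemma~\ref{glue}. Each pairs a neighborhood of $\eta_j$ with the surgery solid torus of $M_J$. By that lemma and \eqref{trefoils},
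\[
\epsilon\rho(M_K,\phi)\ge\epsilon\rho(M_R,\phi_0)+\sum_{j=1}^r\epsilon\rho(M_J,\phi_j)-2r\ge-C+m-2r>4G .
\]
This contradicts $|\rho(M_K,\phi)|\le4g\le4G$.
\end{proof}

\section{Periodic genus functions}

Let $f$ be as in Theorem~\ref{periodic}, let $q\ge2$ be a period of $f$, and let $N$ be its maximum value. Choose distinct primes $p_0,\dots,p_{q-1}$ not dividing $q$. Write $p_n$ for the prime whose index is congruent to $n$ modulo $q$.

\begin{lemma}\label{matrix}
There is an $N\times N$ matrix $A\equiv I\pmod{t-1}$ over $\Z[t^{\pm1},s^{\pm1}]$ with the following property. Let $k$ be a finite field, let $\tau\in k^\times$, and let $n\in\Z$. If $k$ has characteristic $p_n$ and $\tau$ has order $q$, then $A(\tau,\tau^n)$ has corank $f(n)$. Otherwise it has corank at most $1$.
\end{lemma}
\begin{proof}
Let $\Phi_q$ be the cyclotomic polynomial. The integer $\Phi_q(1)$ divides $q$, so for $0\le j<q$ we can define
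\[
u_j=\Phi_q(t)/\Phi_q(1),\qquad v_j=(t-1)(s-t^j)
\]
in $\F_{p_j}[t^{\pm1},s^{\pm1}]$. Consider the $f(j)\times f(j)$ matrix with $u_j$ on the diagonal, $v_j$ on the superdiagonal, and zeros elsewhere. Let $A^{(j)}$ be its block sum with an identity matrix of size $N-f(j)$. Then $A^{(j)}=I+(t-1)X^{(j)}$ with $X^{(j)}$ upper triangular.

By the Chinese remainder theorem, there is an upper triangular matrix $X$ over $\Z[t^{\pm1},s^{\pm1}]$ that reduces to $X^{(j)}$ modulo $p_j$ for every $j$. Let $P=p_0\cdots p_{q-1}$, let $S$ be the matrix with ones on the subdiagonal and zeros elsewhere, and put
\[
A=I+(t-1)(X+PS).
\]

If $\tau=1$, then $A(\tau,\tau^n)=I$. If $\tau\ne1$ and $P\ne0$ in $k$, then all subdiagonal entries are nonzero and all entries below them vanish, so the corank is at most $1$.

In characteristic $p_j$ the matrix is $A^{(j)}(\tau,\tau^n)$. It is invertible if $u_j\neq0$, has corank $1$ if $u_j=0$ and $v_j\neq0$, and has corank $f(j)$ if $u_j=v_j=0$. Finally, $u_j$ vanishes exactly when $\tau$ has order $q$, and in that case $v_j$ vanishes exactly when $n\equiv j\pmod q$.
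\end{proof}

\begin{lemma}\label{shrink}
For this matrix $A$ and every $n$, the pairing presented by $\left(\begin{smallmatrix}0&A_n\\A_n^*&0\end{smallmatrix}\right)$ is also presented by $\left(\begin{smallmatrix}0&D\\D^*&0\end{smallmatrix}\right)$ for some $f(n)\times f(n)$ matrix $D$.
\end{lemma}
\begin{proof}
Let $Q=\coker A_n$, which is a torsion module since $\det A_n(1)=1$. For a prime ideal $\mathfrak p$ of $\Lambda$, let $\nu(\mathfrak p)$ be the minimal number of generators of $Q_{\mathfrak p}$. The residue fields of the maximal ideals of $\Lambda$ are finite. So Lemma~\ref{matrix} shows that $\nu\le f(n)$ at every maximal ideal, and that $\nu\le1$ at all but finitely many of them.

A nonmaximal prime $\mathfrak p$ in the support of $Q$ has $\dim\Lambda/\mathfrak p=1$. It lies in infinitely many maximal ideals, so $\nu(\mathfrak p)\le1$. Forster's theorem \cite{Fo} says that $Q$ can be generated by $\max(\nu(\mathfrak p)+\dim\Lambda/\mathfrak p)$ elements, where the maximum is over the support. As $f(n)\ge2$, there is therefore a surjection $\Lambda^{f(n)}\to Q$.

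Its kernel is projective by Schanuel's lemma, since $0\to\Lambda^N\to\Lambda^N\to Q\to0$ is exact. Finitely generated projective $\Lambda$-modules are free \cite{Sw}, and the kernel has rank $f(n)$ because $Q$ is torsion. Thus $Q\cong\coker D$ for a square matrix $D$ of size $f(n)$.

For any square matrix $D$ with nonzero determinant, the pairing presented by $\left(\begin{smallmatrix}0&D\\D^*&0\end{smallmatrix}\right)$ vanishes on each of the summands $\coker D$ and $\coker D^*$. It identifies the second summand with the conjugate of $\operatorname{Hom}(\coker D,\Q(t)/\Lambda)$. Its isometry class therefore depends only on the module $\coker D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
Apply Proposition~\ref{familyone} to the matrix of Lemma~\ref{matrix}. This gives a family $\{R_n\}$ with a marking $\eta$, say with $r$ components. Take $C$ from Lemma~\ref{uniformone}, choose $m>C+2r+4N$, and let $K_n=R_n(\eta,J_m^{+})$.

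The matrix $\left(\begin{smallmatrix}0&D\\D^*&0\end{smallmatrix}\right)$ of Lemma~\ref{shrink} presents the Blanchfield pairing of $K_n$, and has signature zero at $t=1$. By Theorem~\ref{upper}, $\gt(K_n)\le f(n)\le N$.

Now let $\tau$ have order $q$ in a finite field of characteristic $p_n$. Then $\tau^{-1}$ also has order $q$, so both $A_n(\tau)$ and $A_n^*(\tau)=A_n(\tau^{-1})^T$ have corank $f(n)$. Hence $d_{p_n}(R_n)\ge2f(n)$, and Proposition~\ref{lower} gives $\gt(K_n)\ge f(n)$.
\end{proof}

\section{Winding number zero calculations and a question on the smooth genus}

\begin{lemma}\label{twoadic}
If $n$ is a power of $2$, the matrix $H_n$ of Proposition~\ref{familyzero} presents the same pairing as $\operatorname{diag}(-a^2,a)$.
\end{lemma}
\begin{proof}
Work in $\Lambda/(a^2)$. Since $4z=a-1$, the elements $2$ and $1-t$ are units there. Call an element a norm if it equals $w\bar w$ for a unit $w$. Then $z$ is a norm by definition. So is $2$, because
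\[
(4t-2)(4t^{-1}-2)=2(1+a)=2(1+a/2)^2 .
\]
Therefore $nz=w\bar w$ for some unit $w$.

The cokernel of the block $\left(\begin{smallmatrix}nz&a\\a&0\end{smallmatrix}\right)$ is annihilated by $a^2$, and its generators satisfy $nz\,e_1+a\,e_2=0$. It is thus cyclic, generated by $e_2$. Its Fitting ideal is $(a^2)$, so it is isomorphic to $\Lambda/(a^2)$. Inverting the block shows that $e_2$ has self-pairing $-nz/a^2$. The generator $w^{-1}e_2$ then has self-pairing $-1/a^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
Let $\{R_n\}$ be the family of Proposition~\ref{familyzero}, with a marking $\eta$ that has $r$ components. Take $C$ and $\epsilon$ from Lemma~\ref{uniformzero}, choose $m>C+2r+8$, and let $K_n=R_n(\eta,J_m^\epsilon)$. The $4\times4$ matrix $H_n\oplus(-1)$ presents the Blanchfield pairing of $K_n$ and has signature zero at $t=1$. So $\gt(K_n)\le2$ by Theorem~\ref{upper}.

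Suppose that $n$ is a power of $2$. Lemma~\ref{twoadic} and Theorem~\ref{upper} give $\gt(K_n)\le1$. The determinant of $K_n$ is $a(-1)^3=17^3$, which is not a square, so $K_n$ is not topologically slice.

Otherwise $n$ has an odd prime factor $p$. Modulo $p$, the matrix $H_n$ is $a$ times a permutation matrix, and $a=9-4t-4t^{-1}$ is not a unit of $\Lambda_p$. Hence $\Al(R_n)\otimes\F_p\cong(\Lambda_p/(a))^3$, and $d_p(R_n)=3$. Proposition~\ref{lower} with $G=2$ gives $2\gt(K_n)\ge3$, so $\gt(K_n)=2$.
\end{proof}

If one asks only for failure of stabilization, and not for the value at every $n$, there is a much smaller example. Let $K_n$ be the connected sum of a trefoil and a twist knot, with Seifert matrix
\[
V=\begin{pmatrix}1&1\\0&1\end{pmatrix}\oplus\begin{pmatrix}1&1\\0&-n\end{pmatrix}.
\]
Up to the sign of $n$, these knots form a twist family with winding number zero, where $c$ encircles the last band.

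\begin{prop}
For $n\ge1$, we have $\gt(K_n)=1$ if $n=k^2+k+1$ for some integer $k$, and $\gt(K_n)=2$ if $n\equiv8\pmod9$.
\end{prop}
\begin{proof}
The knot has Seifert genus $2$ and signature $\pm2$, so its slice genus is $1$ or $2$.

If $n=k^2+k+1$, the restriction of $V$ to the span of $(1,0,k,1)$ and $(0,1,0,0)$ is $\left(\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right)$. This form has Alexander polynomial $1$. A rank two subgroup with this property lowers the Seifert genus bound on $\gt$ by one \cite{FL2}.

If $\gt(K_n)=1$, then $x^TVx=0$ for some nonzero integer vector $x$, by Taylor's bound \cite{Ta}. This bound holds for locally flat surfaces \cite{LM}. For $n\equiv8\pmod 9$, write $4n+1=3\ell$ with $\ell\equiv2\pmod3$. Then
\[
4x^TVx=\big[(2x_1+x_2)^2+(2x_3+x_4)^2\big]+3\big[x_2^2-\ell x_4^2\big].
\]
Both bracketed binary forms are anisotropic modulo $3$. The whole form is therefore anisotropic over $\Q_3$, and no such $x$ exists.
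\end{proof}

The lower bounds above also hold for the smooth slice genus. The surfaces realizing the upper bounds, however, are found separately for each $n$ from an algebraic condition, and nothing in the construction makes them smooth.

\begin{question}
Is the smooth slice genus eventually constant in every twist family with winding number zero or one?
\end{question}

\end{document}
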